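\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\DC}{\operatorname{DC}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Deift's Conjecture and Integrability]{Deift's Conjecture Characterizes the Cubic Defocusing Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

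\begin{document}

\begin{abstract}
We determine all nonlinearities $f$, continuous on $[0,\infty)$ and analytic on $(0,\infty)$, for which Deift's conjecture holds for the equation $iu_t=-u_{xx}+f(|u|^2)u$ with small analytic quasiperiodic initial data and Diophantine frequency. Fillman, Li, Luki\'c, and Zhou proved it for the cubic defocusing equation. We prove that it is false for every other nonlinear equation in this class.

The counterexamples exist for every rationally independent frequency vector and arbitrarily near every constant. They remain analytic and close to a plane wave for all positive times. We also construct small analytic data whose solutions move a fixed amplitude to an arbitrarily high Fourier mode $k$ of the torus in time $O(|k|)$. The proof builds standing waves without small divisors and shows that a six-wave resonance destabilizes them unless the equation is cubic.
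\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation (NLS) on the line,
\begin{equation}\label{eq:nls}
iu_t=-\partial_x^2u+f(|u|^2)u,\qquad u(x,0)=\varphi(x),
\end{equation}
with quasiperiodic initial data. Throughout, $f:[0,\infty)\to\bbR$ is continuous, and real analytic on $(0,\infty)$. This class contains all power nonlinearities, the cubic--quintic and saturable models of optics, and the usual corrections to the Gross--Pitaevskii equation. The cubic equation, which corresponds to affine $f$, has a Lax pair \cite{ZS}, and in applications it is normally the first term of an expansion.

Deift \cite{Deift1,Deift2} asked whether almost periodic initial data for the KdV equation lead to solutions that are almost periodic in time. Binder--Damanik--Goldstein--Luki\'c \cite{BDGL} confirmed this for small analytic quasiperiodic data with Diophantine frequency. For the cubic defocusing NLS, the periodic case is classical \cite{GK}, and the small analytic quasiperiodic case is due to Fillman--Li--Luki\'c--Zhou \cite{FLLZ}; see also Zhang \cite{Zhang1}. Global well-posedness of the cubic equation without decay was obtained by Kotani--Wang--Xu--Zhang \cite{KWXZ} and, in the defocusing case, by Klaus \cite{Klaus}. The conjecture does not extend to all almost periodic data. Chapouto--Killip--Vi\c{s}an \cite{CKV} gave a continuous counterexample for KdV, and Zhang \cite{Zhang2} gave a smooth limit-periodic one for the cubic defocusing NLS.

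Much less is known for general $f$. Local theories were developed by Oh \cite{Oh} and Damanik--Li--Xu \cite{DLX}, and Wang \cite{Wang} constructed special solutions that are quasiperiodic in space and time. The proofs in \cite{BDGL,FLLZ} depend on the Lax pair, but their conclusion does not mention it, and KAM theory shows that many quasiperiodic motions survive without it \cite{KP}. One may therefore ask whether the conclusion comes from smallness, analyticity, and the Diophantine condition, or whether it needs integrability. We show that it needs integrability.

\subsection{A characterization of the cubic defocusing equation}
Let $d\ge2$ and $\bbT^d=\bbR^d/\bbZ^d$. We consider data
\begin{equation}\label{eq:data}
\varphi(x)=\widetilde\varphi(\omega x),\qquad \|\widetilde\varphi\|_h:=\sup_{|\operatorname{Im}z|<h}|\widetilde\varphi(z)|<\infty,
\end{equation}
where $\widetilde\varphi$ is analytic on $\bbT^d$. We write $|k|=|k_1|+\dots+|k_d|$, and $\omega\in\DC_d$ if there are $\kappa>0$ and $\tau>d$ with $\operatorname{dist}(\langle k,\omega\rangle,\bbZ)\ge\kappa|k|^{-\tau}$ for all $k\in\bbZ^d\setminus\{0\}$. By a \emph{solution} we mean a distributional solution such that $u$ and $\partial_xu$ are bounded on $\bbR\times[0,t_0]$ for each $t_0$ in its interval of existence. A function on $[0,\infty)$ is called almost periodic if it is the restriction of a Bohr almost periodic function on $\bbR$.

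\begin{theorem}\label{thm:main1}
Let $\omega\in\DC_d$ and $h>0$. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $\epsilon_0>0$ such that, whenever $\|\widetilde\varphi\|_h<\epsilon_0$, the problem \eqref{eq:nls}, \eqref{eq:data} has a solution on $\bbR\times[0,\infty)$ with $u(x,\cdot)$ almost periodic for every $x$.
\item $f(\rho)=a+b\rho$ for some $a\in\bbR$ and $b\ge0$.
\end{enumerate}
\end{theorem}

For $b>0$, the implication (b)$\Rightarrow$(a) is \cite[Theorem 1.1]{FLLZ}. Our contribution is the converse. It holds in a stronger form, near every constant and without any Diophantine condition.

\begin{theorem}\label{thm:main2}
Assume that $f$ is not of the form $a+b\rho$ with $b\ge0$. Let $\omega\in\bbR^d$ be rationally independent, and let $h>0$, $A\ge0$, and $\epsilon>0$. Then there are $\mu\in\bbR$ and a solution $u(x,t)=U(\omega x,t)$ of \eqref{eq:nls} on $\bbR\times[0,\infty)$ such that
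\[
\sup_{t\ge0}\|e^{i\mu t}U(\cdot,t)-A\|_h<\epsilon,
\]
and $u(x,\cdot)$ is not almost periodic for any $x$ outside a discrete set. It is the only solution with its initial data.
\end{theorem}

\subsection{Transfer to high modes}
The same mechanism shows that small analytic data do not obey any uniform regularity estimate on the torus.

\begin{theorem}\label{thm:main3}
Under the assumptions of Theorem~\ref{thm:main2}, there are $c,C>0$, $\mu\in\bbR$, vectors $k_i\in\bbZ^d$, times $t_i\to\infty$ with $t_i\le C|k_i|$, and solutions $u_i(x,t)=U_i(\omega x,t)$ on $\bbR\times[0,t_i]$ such that
\[
\|U_i(\cdot,0)-A\|_h<\epsilon,\qquad \sup_{\bbR\times[0,t_i]}|e^{i\mu t}u_i-A|<\epsilon,\qquad |\widehat U_i(k_i,t_i)|\ge c .
\]
In particular, the functions $U_i(\cdot,t_i)$ are not equicontinuous on $\bbT^d$, and $\|U_i(\cdot,t_i)\|_{H^s(\bbT^d)}\ge c_st_i^{s}$ for every $s>0$.
\end{theorem}

\subsection{Standing waves and six-wave resonances}
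If $f'(\rho)<0$, the plane wave of density $\rho$ is modulationally unstable, and both theorems follow from that instability. The main case is $f'>0$, where plane waves are spectrally stable. There we use standing waves with three dominant wave numbers $0,\pm p$. The identities
\begin{equation}\label{eq:resonance}
\xi_*+(1-\xi_*)+0=1+1+(-1),\qquad \xi_*^2+(1-\xi_*)^2+0^2=1^2+1^2+(-1)^2,
\end{equation}
with $\xi_*=\frac{1+\sqrt5}2$, show that such a wave is resonant with two sidebands near $p\xi_*$ and $p(1-\xi_*)$. For large $p$, the strength of this resonance is proportional, to leading order, to
\[
G'''(\rho),\qquad\text{where } G(\rho):=\rho^2f'(\rho).
\]
This function vanishes identically exactly when $f$ is affine. The unstable sidebands fill an interval. Since the frequency module is dense in $\bbR$, infinitely many modes of the torus lie in that interval.

\begin{remark}
We describe the relation to earlier work.
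\begin{enumerate}
\item The use of resonant scattering amplitudes as a test for integrability goes back to Zakharov--Schulman \cite{ZSch}. Instabilities caused by colliding modes of opposite Krein signature were studied by MacKay--Saffman \cite{MS} and Deconinck--Trichtchenko \cite{DT}.

\item The closest rigorous result known to us is that of Nguyen \cite{Nguyen}, who constructed a linearly unstable three-dimensional KAM torus for the quintic NLS on the circle. It builds on work of Gr\'ebert--Thomann \cite{GT} and Gr\'ebert--Vila\c{c}a da Rocha \cite{GV}, and a resonance like \eqref{eq:resonance}, among integer modes, is its source as well. Here we treat every non-cubic $f$, at every amplitude, and we obtain nonlinear conclusions for spatially quasiperiodic data.

\item For a perturbation of the cubic equation, the six-wave amplitude also contains iterated cubic interactions, which dominate at small amplitude until one exhibits their cancellation. We avoid this by taking $p$ large at fixed amplitude. The direct interaction is then of order $p^{-2}$, while all iterated ones are $O(p^{-4})$.

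\item No KAM theorem is used. We remove the small divisors by taking a rational ratio of periods, as Rabinowitz \cite{Rabinowitz} did for the wave equation; compare Gentile--Procesi \cite{GP} for time-periodic solutions of NLS. The passage to the nonlinear equation uses a mode of nearly maximal growth rate, a standard device; see Grenier \cite{Grenier}.
\end{enumerate}
\end{remark}

\subsection{Further discussion}
Our theorems assert that counterexamples exist. They do not describe typical data, and we do not know whether almost every small analytic datum fails to be almost periodic when $f$ is not affine. The solution in Theorem~\ref{thm:main2} converges to an almost periodic one as $t\to\infty$, and Theorem~\ref{thm:main3} concerns a sequence of solutions. Whether a single small analytic datum can have a non-precompact orbit for each such $f$ is also left open.

\subsection{Outline of the Paper}
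Section~\ref{sec:background} contains a uniqueness lemma and the function spaces. Section~\ref{sec:floquet} studies the linearization at a doubly periodic solution, uniformly in the Bloch parameter. We construct the standing waves in Section~\ref{sec:standing} and prove their instability in Section~\ref{sec:instability}. Section~\ref{sec:mainproof} contains the nonlinear argument and the proofs of the three theorems.

\section{Background on the Cauchy Problem}\label{sec:background}

\subsection{Uniqueness}
The solutions that we construct stay away from zero, so the following lemma applies to all of them.

\begin{lemma}\label{lem:unique}
Let $u$ and $\widetilde u$ be solutions of \eqref{eq:nls} on $\bbR\times[0,t_0]$ with the same initial data. If $\inf|u|>0$, then $\widetilde u=u$.
\end{lemma}

\begin{proof}
The map $z\mapsto f(|z|^2)z$ is locally bounded, and smooth near the closure of the range of $u$. Hence $v=\widetilde u-u$ satisfies $|iv_t+v_{xx}|\le C|v|$. Let $\chi(x)=\operatorname{sech}(x/R)$ and $y(t)=\int\chi|v|^2\,\rmd x$. Since $v\in L^\infty_tH^1_{\rm loc}$ and $v_t\in L_t^\infty H^{-1}_{\rm loc}$, we may differentiate $y$, and
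\[
y'\le Cy+\frac2R\int\chi|v||v_x|\,\rmd x\le(C+1)y+\frac1{R^2}\int\chi|v_x|^2\,\rmd x\le (C+1)y+\frac{C'}R .
\]
Thus $y=O(1/R)$ on $[0,t_0]$. Let $R\to\infty$.
\end{proof}

\subsection{Rescaling and Wiener Algebras}
Fix a rationally independent $\omega$ and $h>0$. Let $L$ be an integer with $p:=2\pi L\omega_1>0$. For $\rho>0$ and $m\in\bbR$, the substitution
\begin{equation}\label{eq:scaling}
u(x,t)=\sqrt\rho\,e^{-i\mu t}w(px,p^2t),\qquad \mu=f(\rho)+p^2m,
\end{equation}
turns \eqref{eq:nls} into
\begin{equation}\label{eq:w}
iw_t=-w_{xx}+\big(g(|w|^2)-m\big)w,\qquad g(s)=g_\rho(s):=p^{-2}\big(f(\rho s)-f(\rho)\big).
\end{equation}
In the new variables, the mode $k\in\bbZ^d$ has wave number
\[
q(k)=\frac{\langle k,\omega\rangle}{L\omega_1}.
\]
The homomorphism $q$ is injective, it has dense range, and $q(Le_1)=1$.

Write $k=(k_1,k')$ and set $\sigma=2\pi h|L|$. For $\alpha\ge0$, let $\cW_\alpha$ be the space of series $v(x)=\sum_k\widehat v(k)e^{iq(k)x}$ with
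\[
\|v\|_{(\alpha)}=\sum_{k\in\bbZ^d}|\widehat v(k)|e^{\sigma|q(k)|+\alpha|k'|}<\infty .
\]
This is a Banach algebra on which complex conjugation is isometric. Its elements are analytic in $x$ and have bounded derivatives, so mild solutions in $\cW_\alpha$ are classical. We have $2\pi h|k|\le\sigma|q(k)|+\alpha_0|k'|$ with $\alpha_0=2\pi h(1+\max_i|\omega_i/\omega_1|)$. Therefore the lift $V(\theta)=\sum_k\widehat v(k)e^{2\pi i\langle k,\theta\rangle}$ satisfies
\begin{equation}\label{eq:norms}
\|V\|_h\le\|v\|_{(\alpha_0)} .
\end{equation}
On $2\pi$-periodic functions the norm does not depend on $\alpha$, and we drop the subscript.

Expanding $g$ in a power series at $1$, we find $r_0\in(0,\frac14)$ such that $w\mapsto g(w\overline w)w$ is real analytic, with bounded second derivative, on the ball $\|w-1\|_{(\alpha)}\le2r_0$. The radius $r_0$ is independent of $\alpha$ and $p$, and locally uniform in $\rho$. The bound is independent of $\alpha$.

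\begin{definition}
A \emph{reference wave} is a solution $w_0\in C(\bbR,\cW_0)$ of \eqref{eq:w} that is $2\pi$-periodic in $x$, is $T$-periodic in $t$ for some $T>0$, and satisfies $\sup_t\|w_0(t)-1\|\le r_0$.
\end{definition}

\section{Floquet Theory of the Linearized Equation}\label{sec:floquet}

Fix a reference wave $w_0$. The linearization of \eqref{eq:w} at $w_0$ is
\begin{equation}\label{eq:linearized}
iv_t=-v_{xx}+\sfa v+\sfb\overline v,
\end{equation}
where
\[
\sfa=g(|w_0|^2)+g'(|w_0|^2)|w_0|^2-m,\qquad \sfb=g'(|w_0|^2)w_0^2 .
\]
The pair $z=(z^+,z^-)=(v,\overline v)$ solves the complex linear system
\begin{equation}\label{eq:system}
i\dot z=JH(t)z,\qquad J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad H=-\partial_x^2+\begin{bmatrix}\sfa&\sfb\\\overline\sfb&\sfa\end{bmatrix}.
\end{equation}
For $\xi\in\bbR$, let $X_\xi$ be the space of series $\sum_{q\in\xi+\bbZ}z(q)e^{iqx}$ with values in $\bbC^2$ and norm
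\[
\|z\|=\sum_{q\in\xi+\bbZ}e^{\sigma|q|}\big(|z^+(q)|+|z^-(q)|\big).
\]
The system \eqref{eq:system} acts on $X_\xi$. We denote its propagator by $S_\xi(t,s)$ and its monodromy by $M_\xi=S_\xi(T,0)$. These objects depend only on $\xi$ modulo $1$. Since $-iJ(-\partial_x^2)$ generates isometries, $\|S_\xi(t,s)\|\le e^{C|t-s|}$ uniformly in $\xi$.

\begin{definition}
The \emph{growth rate} of $w_0$ is $\Lambda=\sup_\xi T^{-1}\log r(M_\xi)$, where $r$ is the spectral radius on $X_\xi$. We call $w_0$ \emph{unstable} if $\Lambda>0$.
\end{definition}

To compare different $\xi$, identify $X_\xi$ isometrically with $\ell^1(\bbZ\times\{\pm\})$ by $z\mapsto(e^{\sigma|\xi+n|}z^\pm(\xi+n))$. Let $\Pi_R$ be the projection onto $|n|\le R$. The operators $M_\xi$ are not norm continuous in $\xi$, but the next lemma is an adequate substitute.

\begin{lemma}\label{lem:compact}
We have $S_\xi(t,0)=D_\xi(t)(I+K_\xi(t))$, where $D_\xi(t)$ is diagonal with unimodular entries that are continuous in $\xi$, and $K_\xi(t)$ is compact and norm continuous in $\xi$.
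\end{lemma}

\begin{proof}
Let $\sfa_0(t)$ be the spatial mean of $\sfa$, which is real. Let $D_\xi(t)$ have the entries
\[
\exp\Big(\mp i(\xi+n)^2t\mp i\int_0^t\sfa_0\Big).
\]
Then $Y=D_\xi^{-1}S_\xi$ solves $\dot Y=\mathcal R_\xi(t)Y$, where $\mathcal R_\xi$ is bounded and strongly continuous, with zero diagonal. Its entry at $((n,s),(n',s'))$ has the form
\[
e^{\sigma(|\xi+n|-|\xi+n'|)}\,e^{i\phi t}\,c^{ss'}_{n-n'}(t),\qquad \phi=s(\xi+n)^2-s'(\xi+n')^2 .
\]
Here the functions $c_r^{ss'}$ are continuous, and $\sum_re^{\sigma|r|}\int_0^{t_0}|c_r^{ss'}|<\infty$ for every $t_0$.

Let $\mathcal G_\xi(t)=\int_0^t\mathcal R_\xi$, and restrict $(\xi,t)$ to a compact set. The entries with $|n-n'|>R$ contribute an operator whose norm tends to $0$ uniformly as $R\to\infty$. For fixed $n-n'$ and $(n,s)\ne(n',s')$, we have $|\phi|\to\infty$ as $|n'|\to\infty$. The corresponding entries of $\mathcal G_\xi(t)$ then tend to $0$ uniformly, by the Riemann--Lebesgue lemma. Thus $\Pi_R\mathcal G_\xi(t)\Pi_R\to\mathcal G_\xi(t)$ uniformly in norm, and $\mathcal G_\xi(t)$ is norm continuous in $(\xi,t)$.

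An integration by parts gives
\[
Y(t)-I=\mathcal G_\xi(t)Y(t)-\int_0^t\mathcal G_\xi\mathcal R_\xi Y .
\]
It follows that $\|(I-\Pi_R)(Y(t)-I)\|\to0$, so $K_\xi=Y-I$ is compact. Finally, integrating by parts in
\[
Y_\xi(t)^{-1}Y_{\xi'}(t)-I=\int_0^tY_\xi^{-1}(\mathcal R_{\xi'}-\mathcal R_\xi)Y_{\xi'}
\]
bounds the left side by $C\sup_{[0,t]}\|\mathcal G_{\xi'}-\mathcal G_\xi\|$. This proves continuity.
\end{proof}

\begin{prop}\label{prop:floquet}
Assume that $w_0$ is unstable, and let $\lambda=\frac34\Lambda$.
\begin{enumerate}[label={\rm(\alph*)}]
\item There is $C$ such that $\|S_\xi(t,s)\|\le Ce^{\frac54\Lambda(t-s)}$ for all $\xi$ and all $t\ge s$.
\item There are a bounded open interval $\mathcal I\ne\emptyset$ and $c_0>0$ with the following property. For every $\xi\in\mathcal I$, the operator $M_\xi$ has an eigenvalue $\zeta$ with $|\zeta|\ge e^{\lambda T}$ and an eigenvector $z$ with $\|z\|=1$ and $\max_{q,\pm}|z^\pm(q)|\ge c_0$.
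\end{enumerate}
\end{prop}

\begin{proof}
(a) For each $\xi\in[0,1]$ there is $N$ with $\|M_\xi^N\|<e^{\frac54\Lambda NT}$. Since $\|M_\xi^N\|=\|I+K_\xi(NT)\|$ is continuous in $\xi$, the same $N$ works in a neighborhood of $\xi$. Finitely many such neighborhoods cover $[0,1]$, and (a) follows from periodicity in time.

(b) Evaluate $D_\xi$ and $K_\xi$ at time $T$. For $|\zeta|>1$,
\[
M_\xi-\zeta=(D_\xi-\zeta)F_\xi(\zeta),\qquad F_\xi(\zeta)=I+(D_\xi-\zeta)^{-1}D_\xi K_\xi .
\]
By the analytic Fredholm theorem, the spectrum of $M_\xi$ outside the closed unit disk consists of isolated eigenvalues. The factor $(D_\xi-\zeta)^{-1}D_\xi$ is diagonal and bounded, with continuous entries, and $K_\xi$ is compact and norm continuous. Hence $F_\xi(\zeta)$ is norm continuous in $\xi$, locally uniformly in $\zeta$.

Choose $\xi_0$ and an eigenvalue $\zeta_0$ of $M_{\xi_0}$ with $|\zeta_0|>e^{\lambda T}$. Take a closed disk $\Delta\subset\{|\zeta|>e^{\lambda T}\}$, centered at $\zeta_0$, that contains no other eigenvalue. For $\xi$ in a small interval $\mathcal I$ around $\xi_0$, we have, for some $C_0$,
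\[
\|F_\xi(\zeta)^{-1}\|\le C_0\ \text{ on }\partial\Delta,\qquad \|F_\xi(\zeta_0)-F_{\xi_0}(\zeta_0)\|<1/C_0 .
\]
If $F_\xi$ were invertible throughout $\Delta$, the maximum principle would give $\|F_\xi(\zeta_0)^{-1}\|\le C_0$, and $F_{\xi_0}(\zeta_0)$ would be invertible. So $M_\xi$ has an eigenvalue $\zeta\in\Delta$.

A normalized eigenvector satisfies $z=-(D_\xi-\zeta)^{-1}D_\xi K_\xi z$. Thus
\[
\|(I-\Pi_R)z\|\le C\|(I-\Pi_R)K_\xi\|\le\tfrac12
\]
for some $R$ independent of $\xi\in\mathcal I$. One of the finitely many remaining coefficients is therefore bounded below.
\end{proof}

\section{Standing Waves without Small Divisors}\label{sec:standing}

In this section and the next, we fix $\rho_*>0$ with
\begin{equation}\label{eq:generic}
f'(\rho_*)>0,\qquad (\rho f')'(\rho_*)\ne0,\qquad G'''(\rho_*)\ne0,
\end{equation}
and we take $p$ large. Constants in terms $O(p^{-2})$ and $O(p^{-4})$ are independent of $p$. The amplitude $\delta$ introduced below is chosen small after $p$ is fixed, and constants in terms $O(\delta^r)$ may depend on $p$.

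\subsection{Choice of the Period}
Let $Q$ be an integer nearest to $p^2/(\rho_*f'(\rho_*))$, and put
\[
\nu=1+\frac1Q,\qquad \beta=\frac{\nu^2-1}2=\frac1Q+\frac1{2Q^2},\qquad T=\frac{2\pi}\nu .
\]
Then $p^2\beta\to\rho_*f'(\rho_*)$ as $p\to\infty$. By \eqref{eq:generic}, there is $\rho_0=\rho_0(p)\to\rho_*$ with $\rho_0f'(\rho_0)=p^2\beta$, that is, $g_{\rho_0}'(1)=\beta$. The linear waves on the background $w=1$ have frequencies
\[
\Omega(q)=\sqrt{q^4+2\beta q^2},
\]
and $\Omega(1)=\nu$.

\begin{lemma}\label{lem:divisors}
There is $c_Q>0$ such that $|\Omega(n)-j\nu|\ge c_Q$ for all integers $n$ and $j\ge1$ with $(|n|,j)\ne(1,1)$.
\end{lemma}

\begin{proof}
This is clear for $|n|\le1$. The quantity
\[
\Omega(n)-n^2=\frac{2\beta}{1+\sqrt{1+2\beta/n^2}}
\]
increases strictly with $|n|$, from $1/Q$ at $|n|=1$ to the limit $\beta<2/Q$. For $|n|\ge2$ it therefore lies in a compact subinterval of $(1/Q,2/Q)$, whereas $j\nu-n^2\in Q^{-1}\bbZ$.
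\end{proof}

\subsection{Bifurcation from the Plane Wave}
We look for solutions
\[
w=\sum_{n,j}w_{n,j}e^{i(nx-j\nu t)},\qquad w_{n,j}=w_{-n,j}\in\bbR,\qquad w_{0,0}=1 .
\]
Let $\mathcal B$ be the real Banach algebra of series with real coefficients, even in $n$, and norm $\sum e^{\sigma|n|}|w_{n,j}|$. The coefficients of $\overline w$ are $w_{n,-j}$.

\begin{prop}\label{prop:standing}
For large $p$ there is a real analytic curve $\delta\mapsto(w_0,\rho,m)\in\mathcal B\times\bbR^2$ of solutions of \eqref{eq:w}, defined for small $\delta$ and passing through $(1,\rho_0,0)$, such that $w_0=1+\sum_{r\ge1}\delta^rw^{(r)}$ with
\begin{equation}\label{eq:first}
w^{(1)}=2\cos x\,\big(e^{-i\nu t}+\gamma e^{i\nu t}\big),\qquad\gamma=-\frac1{2Q+1}.
\end{equation}
Each $w^{(r)}$ is a trigonometric polynomial supported in $|n|,|j|\le r$.
\end{prop}

\begin{proof}
We must solve
\[
(j\nu-n^2+m)w_{n,j}-\big[g_\rho(w\overline w)w\big]_{n,j}=0 .
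\]
We regard the left side as a real analytic map into $\mathcal B$. Its arguments are $\rho$, $m$, and $v=w-1$, where $v_{0,0}=0$ and $v$ lies in the domain of the multiplier $j\nu-n^2$ with the graph norm. It vanishes at $(v,m)=0$ for all $\rho$.

At $\rho=\rho_0$, the derivative $\mathcal L$ with respect to $(v,m)$ is block diagonal. The $(0,0)$ component is $m$. For $j=0$ and $n\ne0$, it multiplies $v_{n,0}$ by $-(n^2+2\beta)$. For $j\ge1$, it acts on $(v_{n,j},v_{n,-j})$ by
\begin{equation}\label{eq:block}
\begin{bmatrix}j\nu-n^2-\beta&-\beta\\-\beta&-j\nu-n^2-\beta\end{bmatrix},
\end{equation}
which has determinant $\Omega(n)^2-j^2\nu^2$. The entries of \eqref{eq:block} are $O(\Omega(n)+j\nu)$. By Lemma~\ref{lem:divisors}, all blocks except the one with $|n|=j=1$ have uniformly bounded inverses on $\mathcal B$. The equation itself then controls the graph norm of the solution.

The exceptional block is symmetric, and its kernel is spanned by $(1,\gamma)$. So $\mathcal L$ is Fredholm of index zero, with a one-dimensional kernel. The $\rho$-derivative of this block, paired with $(1,\gamma)$ on both sides, equals
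\[
-p^{-2}(\rho f')'(\rho_0)(1+\gamma)^2\ne0 .
\]
These are the hypotheses of the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR}, whose analytic version \cite[Chapter 8]{BT} gives the curve. We parametrize it by $w_{1,1}=\delta$, which yields \eqref{eq:first}.

At order $\delta^r$, the equation expresses $\mathcal L$ applied to the $r$-th Taylor coefficient of $(v,m)$ as a linear combination of products of lower coefficients $w^{(i)}$ and $\overline{w^{(i)}}$, of total order at most $r$. The support property follows by induction, because $\mathcal L$ is injective on all blocks except $|n|=j=1$.
\end{proof}

For small $\delta$, the function $w_0$ is a reference wave.

\subsection{The Extreme Harmonics}
Consider formal series $y=\sum_r\delta^ry^{(r)}$ in which $y^{(r)}$ is supported in $|n|,|j|\le r$. Define the \emph{top part} $y^\uparrow$ by keeping, in each $y^{(r)}$, only the terms with $j=r$. A product can reach $j=r$ at order $r$ only if each factor is extreme. Hence
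\[
(y_1y_2)^\uparrow=y_1^\uparrow y_2^\uparrow .
\]
The parameters do not depend on $t$, so $\rho(\delta)^\uparrow=\rho_0$ and $m(\delta)^\uparrow=0$. The coefficients $\sfa$ and $\sfb$ in \eqref{eq:linearized} are series of this type, and both equal $\beta$ at $\delta=0$.

\begin{lemma}\label{lem:top}
Up to order $\delta^3$, all coefficients of $\sfa^\uparrow$, $\sfb^\uparrow$, and $(\overline\sfb)^\uparrow$ are $O(p^{-2})$. The coefficient of $\delta^3e^{i(x-3\nu t)}$ in $\sfb$ is
\[
\tfrac12p^{-2}\rho_0^2\,G'''(\rho_0)+O(p^{-4}).
\]
\end{lemma}

\begin{proof}
Let $W=w_0^\uparrow$, $W^*=(\overline{w_0})^\uparrow$, and $g=g_{\rho_0}$. Each Taylor coefficient of $g$ at $1$ is $O(p^{-2})$. Taking top parts in \eqref{eq:w} and its conjugate gives
\[
iW_t+W_{xx}=g(WW^*)W,\qquad -iW^*_t+W^*_{xx}=g(WW^*)W^* .
\]
At order $r\in\{2,3\}$, the two coefficients of $e^{i(nx-r\nu t)}$, $|n|\le r$, solve a linear system with the matrix \eqref{eq:block} for $j=r$. Its right side is $O(p^{-2})$ if the lower coefficients are bounded. As $p\to\infty$, the matrix tends to $\diag(r-n^2,-r-n^2)$, which is invertible because $2$ and $3$ are not squares. Together with \eqref{eq:first}, this gives, coefficientwise up to order $\delta^3$,
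\[
W=1+2\delta\cos x\,e^{-i\nu t}+O(p^{-2}),\qquad W^*=1+O(p^{-2}).
\]
The first assertion follows. Moreover,
\[
\sfb^\uparrow=g'(WW^*)W^2=\Phi\big(1+2\delta\cos x\,e^{-i\nu t}\big)+O(p^{-4}),
\]
where $\Phi(s)=s^2g'(s)=p^{-2}\rho_0^{-1}G(\rho_0s)$. The coefficient of $e^{ix}$ in $(2\cos x)^3$ is $3$. So the coefficient in question is $\frac12\Phi'''(1)+O(p^{-4})$.
\end{proof}

\section{The Six-Wave Instability}\label{sec:instability}

\begin{theorem}\label{thm:unstable}
Assume \eqref{eq:generic}. For all large $p$ and all sufficiently small $\delta>0$, the standing wave of Proposition~\ref{prop:standing} is unstable.
\end{theorem}

We first diagonalize the system at $\delta=0$. We then remove all nonresonant terms up to order $\delta^3$ and analyze what remains.

\subsection{The Resonances}
Let $\xi$ be close to $\xi_*=\frac{1+\sqrt5}2$, so that $|q|\ge\frac13$ on $\xi+\bbZ$. Define the Bogoliubov transformation
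\[
B(q)=\begin{bmatrix}\cosh\vartheta&-\sinh\vartheta\\-\sinh\vartheta&\cosh\vartheta\end{bmatrix},\qquad\tanh2\vartheta=\frac\beta{q^2+\beta}.
\]
It satisfies $B^*JB=J$ and $B=I+O(p^{-2})$, uniformly in $q$. At $\delta=0$ we have $B^*HB=\Omega(q)I$. Write $\bfn=(n,s)\in\bbZ\times\{\pm\}$. The substitution $z=By$ turns \eqref{eq:system} into
\begin{equation}\label{eq:y}
i\dot y=\big(E+JP(t)\big)y,\qquad E=\diag(E_\bfn),\quad E_\bfn=s\,\Omega(\xi+n),\quad P=\sum_{r\ge1}\delta^rP_r(t).
\end{equation}
In this section, matrix entries refer to the unweighted Fourier basis. Each $P_r(t)$ is a Hermitian matrix with bounded entries
\[
\sum_jP_r(\bfn,\bfn';j)e^{-ij\nu t},
\]
supported in $|n-n'|,|j|\le r$. The series for $P$ converges in the operator norm on $X_\xi$, uniformly in $t$ and $\xi$. We call
\[
\mathcal D(\bfn,\bfn';j)=E_\bfn-E_{\bfn'}-j\nu
\]
the \emph{divisor} of the entry $(\bfn,\bfn';j)$.

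\begin{lemma}\label{lem:resonances}
There is $\eta_0>0$ such that, for $|\xi-\xi_*|\le\eta_0$ and large $p$, all divisors with $|n-n'|,|j|\le3$ satisfy $|\mathcal D|\ge\eta_0$, except possibly in the following cases:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\bfn=\bfn'$ and $j=0$;
\item $\{\bfn,\bfn'\}$ equals $\{(0,+),(-1,-)\}$ or $\{(-1,+),(0,-)\}$, and $j=3s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\le\Omega(q)-q^2\le\beta$, we have, uniformly in $n$,
\[
\mathcal D=s(\xi+n)^2-s'(\xi+n')^2-j+O(p^{-2}).
\]
If $\bfn=\bfn'$, then $\mathcal D=-j\nu$. Otherwise $|\mathcal D|\to\infty$ as $|n|\to\infty$. By continuity, it remains to find the zeros of the main term at $\xi=\xi_*$.

If $s=s'$ and $n\ne n'$, the main term is $s(n-n')(2\xi_*+n+n')-j$, which is irrational. If $s=-s'$, it vanishes exactly when
\[
sj=\tfrac52+\sqrt5\,(n+n'+1)+(n+\tfrac12)^2+(n'+\tfrac12)^2 .
\]
This forces $n'=-1-n$ and $sj=\frac52+2(n+\frac12)^2$. The last number is $3$ for $n\in\{0,-1\}$, and at least $7$ otherwise.
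\end{proof}

\subsection{Normal Form}
From now on, let $|\xi-\xi_*|\le\eta_0$, $\bfn_1=(0,+)$, and $\bfn_2=(-1,-)$.

\begin{lemma}\label{lem:normal}
For large $p$ and small $\delta$, a $T$-periodic, bounded, invertible linear change of variables on $X_\xi$ brings \eqref{eq:y} to the form
\begin{equation}\label{eq:normal}
i\dot y=\big(\widetilde E+\delta^3JN(t)+O(\delta^4)\big)y .
\end{equation}
Here $\widetilde E=E+O(\delta)$ is real, diagonal, and independent of $t$, with entries continuous in $\xi$. The matrix $N(t)$ is Hermitian and bounded, and has only entries of type {\rm(ii)}. The estimates hold in operator norm, uniformly in $t$ and $\xi$. Finally,
\begin{equation}\label{eq:Gamma}
\Gamma:=N(\bfn_1,\bfn_2;3)=\tfrac12p^{-2}\rho_0^2\,G'''(\rho_0)+O(p^{-4}).
\end{equation}
\end{lemma}

\begin{proof}
We make three successive substitutions, for $r=1,2,3$. At step $r$, let $P_r'$ consist of the entries of the current $P_r$ that are not of type (i) or (ii). Define $Z_r(t)$ by
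\[
Z_r(\bfn,\bfn';j)=-\frac{(JP'_r)(\bfn,\bfn';j)}{\mathcal D(\bfn,\bfn';j)} .
\]
By Lemma~\ref{lem:resonances}, $Z_r$ is a band matrix with bounded entries, so it is bounded on $X_\xi$. It satisfies
\[
[E,Z_r]-i\dot Z_r=-JP_r' .
\]
With $Z=\delta^rZ_r$, the substitution $y\mapsto e^{Z}y$ replaces $E+JP$ by
\begin{equation}\label{eq:lie}
E+e^{-Z}JPe^{Z}-\delta^r\int_0^1e^{-\theta Z}JP_r'e^{\theta Z}\,\rmd\theta .
\end{equation}
The perturbation in \eqref{eq:lie} is again a norm convergent series in $\delta$ with the same support property. Its terms of order less than $r$ are unchanged, and $P'_r$ has been removed. The divisor changes sign under $(\bfn,\bfn';j)\mapsto(\bfn',\bfn;-j)$, so $JZ_r$ is anti-Hermitian. Hence the new perturbation is again $J$ times a Hermitian matrix.

Entries of type (ii) have $|j|=3$, so they first occur at order $\delta^3$. Entries of type (i) are real, and we absorb them in $\widetilde E$. This proves \eqref{eq:normal}.

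It remains to compute $\Gamma$. Define top parts of matrix series as in Section~\ref{sec:standing}; they are again multiplicative. By Lemma~\ref{lem:top}, the top entries of $P_1,P_2,P_3$ are initially $O(p^{-2})$. Since $\eta_0$ does not depend on $p$, the same then holds at each step, and also for $Z_r$.

Apart from the removal of $P_r'$, formula \eqref{eq:lie} changes a top entry of order at most $3$ by a bounded number of products of at least two top entries. This change is $O(p^{-4})$. Thus $\Gamma$ equals the original entry $P_3(\bfn_1,\bfn_2;3)$ up to $O(p^{-4})$. Since $B=I+O(p^{-2})$, that entry is, up to $O(p^{-4})$, the coefficient of $\delta^3e^{i(x-3\nu t)}$ in $\sfb$. Now \eqref{eq:Gamma} follows from Lemma~\ref{lem:top}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unstable}}
Fix $p$ so large that $|\Gamma|$ is bounded below for $|\xi-\xi_*|\le\eta_0$. This is possible by \eqref{eq:generic} and \eqref{eq:Gamma}. The detuning
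\[
\widetilde E_{\bfn_1}-\widetilde E_{\bfn_2}-3\nu=\xi^2+(\xi-1)^2-3+O(p^{-2})+O(\delta)
\]
is continuous in $\xi$. For large $p$ and small $\delta$ it has opposite signs at $\xi_*\pm\eta_0$. Choose $\xi$ at which it vanishes.

Let $M_0$ be the monodromy of \eqref{eq:normal} with the remainder omitted. By Duhamel's formula, $M_\xi$ is similar to an operator $M$ with $\|M-M_0\|=O(\delta^4)$. The operator $M_0$ is the direct sum of a diagonal operator with unimodular entries and two $2\times2$ blocks. Each block is within $O(\delta^3)$ of a diagonal unitary matrix.

In the block $\{\bfn_1,\bfn_2\}$, write $y_{\bfn_l}=e^{-i\widetilde E_{\bfn_l}t}c_l$. Then
\[
i\dot c_1=\delta^3\Gamma c_2,\qquad i\dot c_2=-\delta^3\overline\Gamma c_1 .
\]
The phases $e^{-i\widetilde E_{\bfn_l}T}$ coincide, because $3\nu T=6\pi$. Hence $M_0$ has an eigenvalue $\zeta_0$ with
\[
|\zeta_0|=e^{\delta^3|\Gamma|T}=:1+\varrho,
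\]
and $\varrho$ is comparable to $\delta^3$.

Consider the four circles $|\zeta-\zeta_0|=l\varrho/8$, $l=1,\dots,4$. They lie at distance at least $\varrho/2$ from the unit disk. The two blocks have only three eigenvalues besides $\zeta_0$. So one of the circles, say $\mathcal C$, is at distance at least $\varrho/16$ from all four eigenvalues.

Let $\mathsf A$ be either block, with eigenvalues $\zeta_1,\zeta_2$. Its off-diagonal entries are $O(\delta^3)$. By Gershgorin's theorem, its diagonal entries are within $O(\delta^3)$ of $\zeta_1,\zeta_2$, in a suitable order. Cramer's rule then gives
\[
\|(\mathsf A-\zeta)^{-1}\|\le C\,\frac{\max_l|\zeta-\zeta_l|+\delta^3}{|\zeta-\zeta_1||\zeta-\zeta_2|}=O(\delta^{-3}),\qquad\zeta\in\mathcal C .
\]
Therefore $\|(M_0-\zeta)^{-1}\|=O(\delta^{-3})$ on $\mathcal C$. It follows that $\mathcal C$ lies in the resolvent set of $M$, and that the Riesz projections of $M$ and $M_0$ for $\mathcal C$ differ by $O(\delta)$. The projection for $M_0$ is nonzero, so the one for $M$ is nonzero too. Thus $r(M_\xi)\ge1+\varrho/2$. \qed

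\section{Proofs of Main Results}\label{sec:mainproof}

We first show that unstable reference waves exist near every constant.

\begin{prop}\label{prop:reference}
Under the assumptions of Theorem~\ref{thm:main2}, there are $L$, $\rho$, $m$, and an unstable reference wave $w_0$ such that
\begin{equation}\label{eq:close}
|\sqrt\rho-A|+\sqrt\rho\,\sup_t\|w_0(t)-1\|<\epsilon/2 .
\end{equation}
\end{prop}

\begin{proof}
The function $f$ is not constant, so $f'$ has isolated zeros in $(0,\infty)$. Pick $\rho_*>0$ with $|\sqrt{\rho_*}-A|<\epsilon/4$ and $f'(\rho_*)\ne0$.

Suppose that $f'(\rho_*)<0$. Take any $L$ with $p>0$, and let $\rho=\rho_*$, $m=0$, $w_0=1$, and $T=1$. Then $\sfa=\sfb=g'(1)<0$. On the wave number $q$, the matrix $JH$ has eigenvalues $\pm\sqrt{q^4+2g'(1)q^2}$. These are not real for small $q\ne0$, so $w_0$ is unstable.

Suppose that $f'(\rho_*)>0$. By assumption, $f$ is then not affine. If $G'''$ vanished identically, we would have
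\[
f(\rho)=a+b\rho+c_1\log\rho+c_2\rho^{-1},
\]
and continuity at $0$ would force $c_1=c_2=0$. Similarly, $(\rho f')'\equiv0$ would force $f$ to be constant. By analyticity, we may move $\rho_*$ slightly so that \eqref{eq:generic} holds. Now apply Proposition~\ref{prop:standing} and Theorem~\ref{thm:unstable}, with $p$ large and then $\delta$ small.
\end{proof}

Fix this reference wave, and let $\Lambda$, $\lambda$, $\mathcal I$, and $c_0$ be as in Proposition~\ref{prop:floquet}. Set
\[
\mathcal K=\{k\in\bbZ^d:\ q(k)\in\mathcal I,\ k'\ne0\}.
\]
The range of $q$ is dense, and only finitely many $k$ with a given $k'$ have $q(k)\in\mathcal I$. So $|k'|$ is unbounded on $\mathcal K$.

\begin{prop}\label{prop:nonlinear}
There are $C_1,\eta_1>0$ such that the following holds for all $k\in\mathcal K$ and $0<\eta\le\eta_1$. Equation \eqref{eq:w} has a solution $w_0+v$ with $v\in C((-\infty,0],\cW_0)$ and
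\begin{align}
\|v(t)\|_{(0)}&\le2C_1\eta e^{\lambda t}&&\text{for }t\le0,\label{eq:bound0}\\
\|v(t)\|_{(\alpha_0)}&\le2C_1\eta e^{\lambda t+\alpha_0|k'|}&&\text{for }t\le-\alpha_0|k'|/\lambda.\label{eq:bound1}
\end{align}
Moreover, $|\widehat v(l,0)|\ge c_0\eta/2$ for some $l\in\bbZ^d$ with $l'=\pm k'$.
\end{prop}

\begin{proof}
The equation for $v$ is \eqref{eq:linearized} with an added term $\mathcal N(t,v)$, where $\mathcal N(t,0)=0$ and
\begin{equation}\label{eq:quadratic}
\|\mathcal N(t,v)-\mathcal N(t,\widetilde v)\|_{(\alpha)}\le C\big(\|v\|_{(\alpha)}+\|\widetilde v\|_{(\alpha)}\big)\|v-\widetilde v\|_{(\alpha)}
\end{equation}
on the ball of radius $r_0$. The constant does not depend on $\alpha$.

Let $S(t,s)$ be the real linear propagator of \eqref{eq:linearized} on $\cW_\alpha$. The part of $(v,\overline v)$ supported on a coset $l+\bbZ Le_1$ lies in $X_{q(l)}$ and evolves by $S_{q(l)}$. The weight $e^{\alpha|l'|}$ is constant on this coset. Summing Proposition~\ref{prop:floquet}(a) over the cosets gives
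\begin{equation}\label{eq:Sbound}
\|S(t,s)\|_{\cW_\alpha\to\cW_\alpha}\le Ce^{\frac54\Lambda(t-s)},\qquad t\ge s,
\end{equation}
again uniformly in $\alpha$.

Let $\xi=q(k)$, take $z$ and $\zeta$ from Proposition~\ref{prop:floquet}(b), and put $z(t)=S_\xi(t,0)z$. Since $z(t-T)=\zeta^{-1}z(t)$, we have $\|z(t)\|\le C_1e^{\lambda t}$ for $t\le0$, with $C_1$ independent of $k$. The system \eqref{eq:system} is invariant under $(z^+,z^-)\mapsto(\overline{z^-},\overline{z^+})$. Therefore
\[
v_1=z^++\overline{z^-}
\]
solves \eqref{eq:linearized}. Its two summands are supported on the cosets $\pm k+\bbZ Le_1$, which are disjoint because $k'\ne0$. Hence
\[
\|v_1(t)\|_{(\alpha)}\le C_1e^{\lambda t+\alpha|k'|}\qquad(t\le0),
\]
and $|\widehat v_1(l,0)|\ge c_0$ for some $l$ with $l'=\pm k'$.

We solve
\begin{equation}\label{eq:LP}
v(t)=\eta v_1(t)-i\int_{-\infty}^tS(t,s)\mathcal N(s,v(s))\,\rmd s .
\end{equation}
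For $\alpha\in\{0,\alpha_0\}$, consider continuous $\cW_\alpha$-valued functions on $t\le-\alpha|k'|/\lambda$, with the norm
\[
\sup_te^{-\lambda t-\alpha|k'|}\|v(t)\|_{(\alpha)} .
\]
Since $2\lambda-\frac54\Lambda=\frac14\Lambda>0$, the bounds \eqref{eq:quadratic} and \eqref{eq:Sbound} show that, on the ball of radius $2C_1\eta$, the integral in \eqref{eq:LP} has norm at most $C\eta^2$ and Lipschitz constant at most $C\eta$. These constants do not depend on $k$ or $\alpha$. So the Picard iteration converges when $\eta_1$ is small.

The value of an iterate at time $t$ involves only earlier times. The two choices of $\alpha$ therefore give the same solution on their common domain. This proves \eqref{eq:bound0} and \eqref{eq:bound1}. Finally, $\|v(0)-\eta v_1(0)\|_{(0)}\le C\eta^2$, which gives the last assertion after decreasing $\eta_1$.
\end{proof}

Fix $\eta\le\eta_1$ with $2C_1\eta<\min\{r_0,\epsilon/(2\sqrt\rho)\}$. For $k\in\mathcal K$, let $T_k$ be the least multiple of $T$ with $T_k\ge\alpha_0|k'|/\lambda$. All the solutions below are bounded away from zero, so they are unique by Lemma~\ref{lem:unique}.

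\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Let $k\in\mathcal K$ and let $v$ be given by Proposition~\ref{prop:nonlinear}. Since $w_0$ is $T$-periodic,
\[
w(x,t)=w_0(x,t)+v(x,t-T_k)
\]
solves \eqref{eq:w} for $0\le t\le T_k$. Define $u=U(\omega x,t)$ by \eqref{eq:scaling}. By \eqref{eq:norms}, \eqref{eq:close}, and \eqref{eq:bound1}, we have $\|U(\cdot,0)-A\|_h<\epsilon$. By \eqref{eq:bound0}, we have $|e^{i\mu t}u-A|<\epsilon$ up to time $T_k/p^2$, uniformly in $x$ and $t$.

The function $w_0$ has no Fourier modes with $l'\ne0$. Hence
\[
|\widehat U(l,T_k/p^2)|\ge\sqrt\rho\,c_0\eta/2
\]
for some $l$ with $|l|\ge|k'|$, and $T_k\le C|k'|\le C|l|$. Let $k$ run through a sequence in $\mathcal K$ with $|k'|\to\infty$. The lower bound in $H^s$ follows at once. Equicontinuity would force the Fourier coefficients to tend to zero uniformly, so it fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
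Fix one $k\in\mathcal K$. Equation \eqref{eq:w} is invariant under time reversal combined with conjugation. Therefore
\[
w(x,t)=\overline{w_0(x,-t)}+\overline{v(x,-T_k-t)},\qquad t\ge0,
\]
is a solution. Define $u$ by \eqref{eq:scaling}. The required bound on $\|e^{i\mu t}U-A\|_h$ follows from \eqref{eq:norms}, \eqref{eq:close}, and \eqref{eq:bound1}.

The function $v(\cdot,-T_k)$ is not identically zero. Otherwise uniqueness would give $v(\cdot,0)=0$, contrary to Proposition~\ref{prop:nonlinear}. It is real analytic, so its zeros form a discrete set.

Suppose that $u(x,\cdot)$ is almost periodic. Then so is $w(px,\cdot)$. Subtracting the periodic function $\overline{w_0(px,-t)}$, we see that $t\mapsto v(px,-T_k-t)$ is almost periodic. It tends to zero by \eqref{eq:bound0}, so it vanishes identically. In particular $v(px,-T_k)=0$, and $x$ belongs to a discrete set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
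A Diophantine vector is rationally independent. So Theorem~\ref{thm:main2} with $A=0$ shows that (a) implies (b).

Conversely, assume (b). If $b=0$, the solution is the uniformly convergent series
\[
\sum_k\widehat{\widetilde\varphi}(k)\,e^{2\pi i\langle k,\omega\rangle x-i(4\pi^2\langle k,\omega\rangle^2+a)t},
\]
which is almost periodic. If $b>0$, the function $\sqrt{b/2}\,e^{iat}u$ must solve $iu_t=-u_{xx}+2|u|^2u$. For $\omega\in\DC_d$ and $\|\widetilde\varphi\|_h$ sufficiently small, \cite[Theorem 1.1]{FLLZ} states that this equation has a global solution that is almost periodic in space and time, and that every solution with $u,u_x$ bounded on finite time strips coincides with it. A global solution with these bounds exists by \cite{KWXZ}, or by \cite{Klaus}. This gives (a).
\end{proof}

\begin{remark}
The argument also applies to periodic data. Choose a rational $\xi\in\mathcal I$ with $2\xi\notin\bbZ$, and solve \eqref{eq:LP} among series with wave numbers in $\bbZ+\xi\bbZ$ and weight $e^{\sigma|q|}$. Unless $f(\rho)=a+b\rho$ with $b\ge0$, this gives spatially periodic analytic solutions, of arbitrarily small supremum norm and suitable period, that are not almost periodic in time. So the classical theorem for the periodic problem \cite{GK}, taken over all periods, also holds for no other nonlinear equation of the form \eqref{eq:nls}.
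\end{remark}

\end{document}
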